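# Critical exponents of the dipolar fixed point to third order in the ε-expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We renormalize the $\phi^4$ theory of a divergence-free vector field at three loops in $d=4-\varepsilon$. This gives the exponents $\eta$, $\nu$ and $\omega$ of the dipolar (Aharony) fixed point, and the exponent of quadratic spin anisotropy, exactly through order $\varepsilon^3$. The expansions were previously known through $\varepsilon^2$. The calculation is analytic and is given in full. Extrapolating the differences from the Heisenberg series to $d=3$ suggests $\eta\approx0.04$, $\nu\approx0.72$ and $\omega\approx0.80$, and an anisotropy eigenvalue about $0.04$ above its Heisenberg value.

## 1. Introduction

Dipolar forces suppress the longitudinal fluctuations of an isotropic ferromagnet near its Curie point. Fisher and Aharony showed that the transition is then governed by a fixed point different from the Heisenberg one [1]. Bruce and Aharony obtained its exponents to order $\varepsilon^2$ in 1974 [2]. The fixed point is scale invariant but not conformal [3], so the conformal bootstrap does not apply.

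Later studies worked directly in three dimensions. Kudlis and Pikelner carried out a massive three-loop calculation [4]. Nakayama applied the functional renormalization group [5], and Kalagov and Lebedev made that treatment self-consistent in the LPA′ truncation [6]. Matsumoto, Nakayama, Onagi and Rychkov simulated a lattice model with an exact transversality constraint [7].

These approaches place $\nu$ between $0.70$ and $0.74$, a range wider than the expected distance between the two universality classes. The coefficients of the $\varepsilon$-expansion are universal numbers that depend on no truncation or regulator. To our knowledge none of them has been computed beyond the order reached in [2].

Here we compute the next order. The result is Eqs. (7)–(10). It includes the anisotropy exponent, which was not considered in [4,6]. We use standard tools: infrared rearrangement [8,9], Gegenbauer expansions [10], dimension shifts [11], and the inversion and Fourier symmetries of primitive graphs [12]. The main difficulty is the tetrahedron graph with six transverse projectors, which we reduce to four elementary integrals.

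Section 2 defines the model, Section 3 gives its renormalization, and Section 4 gives the exponents. Section 5 concludes. The vertex graphs are evaluated in the Appendices.

## 2. Effective field model

In the limit of strong dipolar coupling the action is
$$
S=\int d^dx\left[\tfrac12(\partial_i\phi_j)^2+\tfrac12\tau_{ij}\phi_i\phi_j+\tfrac{g_0}{8}(\phi^2)^2\right],\qquad \partial_i\phi_i=0 .
\tag{1}
$$
The field has $d$ components. Its critical propagator is $P/q^2$, where $P=\delta-Q$. Throughout, $Q$ is the projector on the direction of the momentum or coordinate at hand.

We treat $\tau$ as an insertion. Its trace is the temperature, with renormalization-group eigenvalue $y_s=1/\nu$. Its traceless part is a quadratic anisotropy, with eigenvalue $y_t$ and crossover exponent $\nu y_t$.

The theory is multiplicatively renormalizable [2,3]. The constants $Z_\phi$, $Z_4$, $Z_s$ and $Z_t$ multiply the gradient term, the quartic term and the two parts of $\tau$.

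## 3. Three-loop renormalization group treatment

### 3.1. Graphs and subtraction scheme

We set $e=\varepsilon/2$ and abbreviate $x_0+x_1e+x_2e^2+\dots$ by $(x_0,x_1,x_2)$. The loop measure is $\int_q=2\int d^dq/S_d$, where $S_d$ is the area of the unit sphere and the compensating factor is absorbed in $g$. Thus
$$\int_{q>1}q^{-4-2je}=\frac1{(j+1)e}.$$

We use minimal subtraction after doing the index algebra in $d$ dimensions. As usual, $K$ takes the pole part and $R'$ subtracts subdivergences [9]. If $z_i$ is the coefficient of $1/e$ in $Z_i$, then
$$
\beta=-\varepsilon g+2g^2\partial_g(z_4-2z_\phi),\qquad
\eta=-2g\partial_gz_\phi,\qquad
y_{s,t}=2-2g\partial_g(z_{s,t}-z_\phi).
\tag{2}
$$

The quartic vertex acts on symmetric matrices as $\Lambda X=2X+\delta\operatorname{tr}X$. We contract all external legs with a unit vector $n$. A vertex with two external legs then becomes the matrix $\Lambda(nn)$. A vertex with one becomes the map $u\mapsto\Lambda(n\odot u)$, where $n\odot u=(nu+un)/2$.

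In Table 1, a first vertex with two external legs is called the source. It carries a matrix $M$, and three choices are needed:

- $M=\Lambda(nn)$, labelled $v$, gives $Z_4$.
- $M=\delta$, labelled $s$, gives $Z_s$.
- A traceless $M$, labelled $t$, gives $Z_t$ as the coefficient of $n\cdot Mn$.

### 3.2. Renormalization of the potential

Each of these constants has the form
$$Z=1-\sum(-g)^L\,(\text{weight})\,KR'(\text{graph}),$$
where $L$ is the number of loops. The weights are the usual combinatorial factors. The entries of Table 1 are derived in Appendices B and C.

**Table 1.** Values of $e^LKR'$. Graphs are given by their Nickel indices, with "/" as separator. The first weight applies to $v$, the second to $s$ and $t$.

| Graph | Weights | $v$ | $s$ | $t$ |
|---|---|---|---|---|
| 1: ee11/ee/ | $\frac12,\frac12$ | $\frac{17}2$ | $\frac92$ | $\frac76$ |
| 2a: ee11/22/ee/ | $\frac14,\frac14$ | $(-\frac{389}{12},\frac{25}9)$ | $(-\frac{81}4,\frac52)$ | $(-\frac{49}{36},0)$ |
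| 2b: ee12/e22/e/ | $1,\frac12$ | $(-\frac{239}{24},\frac{367}{48})$ | $(-\frac92,4)$ | $(-\frac{77}{36},\frac{161}{108})$ |
| 3a: ee11/22/33/ee/ | $\frac18,\frac18$ | $(\frac{10013}{72},-\frac{1525}{54},\frac{25}{54})$ | $(\frac{729}8,-\frac{45}2,\frac5{12})$ | $(\frac{343}{216},0,0)$ |
| 3b: ee11/23/e33/e/ | $\frac12,\frac14$ | $(\frac{4913}{144},-\frac{8329}{288},\frac{1435}{1296})$ | $(\frac{81}4,-18,\frac{287}{288})$ | $(\frac{539}{216},-\frac{1127}{648},0)$ |
| 3c: ee12/ee3/333// | $\frac16,\frac16$ | $(0,\frac{85}6,-\frac{4259}{144})$ | $(0,\frac{15}2,-\frac{267}{16})$ | $(0,\frac{35}{18},-\frac{1709}{432})$ |
| 3d: ee12/e33/e33// | $\frac12,\frac14$ | $(\frac{4913}{216},-\frac{6239}{432},-\frac{200371}{7776})$ | $(\frac{73}8,-\frac{97}{16},-\frac{2845}{288})$ | $(\frac{3913}{648},-\frac{15863}{3888},-\frac{168589}{23328})$ |
| 3e: ee12/e23/33/e/ | $2,1$ | $(\frac{1819}{216},-\frac{53981}{2592},\frac{447683}{15552})$ | $(\frac{131}{32},-\frac{2027}{192},\frac{8689}{576})$ | $(\frac{3941}{2592},-\frac{19469}{5184},\frac{117221}{23328})$ |
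| 3f: ee12/223/3/ee/ | $\frac14,\frac14$ | $(\frac{4913}{216},-\frac{25487}{648},\frac{168877}{7776})$ | $(\frac{27}2,-\frac{207}8,\frac{4283}{288})$ | $(\frac{539}{324},-\frac{1127}{486},\frac{1130}{729})$ |
| 3g: e112/e3/e33/e/ | $\frac12,0$ | $(\frac{1819}{108},-\frac{2597}{216},-\frac{42091}{1944})$ | – | – |
| 3h: e123/e23/e3/e/ | $\frac13,0$ | $(0,0,\frac{587}8\zeta_3-\frac{31}{12})$ | – | – |

Summing the table gives
$$
\begin{aligned}
Z_4&=1+\tfrac{17g}{4e}+\tfrac{g^2}{e^2}\left(\tfrac{289}{16},-\tfrac{1201}{144}\right)+\tfrac{g^3}{e^3}\left(\tfrac{4913}{64},-\tfrac{138839}{1728},\tfrac{1061051}{31104}+\tfrac{587}{24}\zeta_3\right),\\
Z_s&=1+\tfrac{9g}{4e}+\tfrac{g^2}{e^2}\left(\tfrac{117}{16},-\tfrac{21}8\right)+\tfrac{g^3}{e^3}\left(\tfrac{1677}{64},-\tfrac{1181}{48},\tfrac{15959}{1152}\right),\\
Z_t&=1+\tfrac{7g}{12e}+\tfrac{g^2}{e^2}\left(\tfrac{203}{144},-\tfrac{161}{216}\right)+\tfrac{g^3}{e^3}\left(\tfrac{22127}{5184},-\tfrac{1771}{324},\tfrac{274931}{93312}\right).
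\end{aligned}
\tag{3}
$$

### 3.3. Wave-function renormalization and the exponent $\eta$

Two self-energy graphs contribute:
$$Z_\phi=1+\tfrac16g^2KR'\Sigma_2-\tfrac14g^3KR'\Sigma_3 .$$
Here $\Sigma_L$ is the coefficient of $p^2P$ at $p=1$. We use the position-space numerator $D$, the Fourier rule $\mathcal F_\alpha$ and the scalar integrals $G$ of Appendix A.

In position space each graph is a matrix with eigenvalues $x_\perp$ and $x_\parallel$, transverse and parallel to the separation. The transverse eigenvalue after applying $\mathcal F_\alpha$ is $x_\perp+(x_\parallel-x_\perp)/(2\alpha)$.

For the sunset the matrix is $3D\operatorname{tr}D^2+6D^3$ and $\alpha=3-3e$. Hence
$$
\Sigma_2=\left(10,-\tfrac{21}2\right)G(1,1)\,G(1,e)=-\frac5{2e}-\frac{69}8+O(e).
\tag{4}
$$

The three-loop graph is a chain of two bubbles closed by a propagator. By (A.5) the chain has parameters
$$
\Gamma=\left[(\tfrac{49}{18},\tfrac{140}{27}),\ (0,-\tfrac{35}9,-\tfrac{307}{54}),\ (\tfrac{1069}{36},\tfrac{623}{54}),\ (0,-\tfrac{139}9,-\tfrac{569}{54}),\ (0,\tfrac{14}9,\tfrac{269}{27})\right].
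$$
Applying $\mathcal F_{2e}$ gives
$$
\tilde\Gamma=\left[(\tfrac76,\tfrac{73}{18}),\ (\tfrac73,-\tfrac{14}3),\ (\tfrac{133}6,\tfrac{57}8),\ (\tfrac{44}3,-\tfrac{134}9),\ (\tfrac{14}3,\tfrac{80}9)\right].
$$
Contraction with $D$ yields
$$
\begin{aligned}
x_\perp&=\tfrac14\left[(2d-1)\tilde\Gamma_1+(d-1)\tilde\Gamma_2+2\tilde\Gamma_3\right]=(\tfrac{119}8,\tfrac{695}{144}),\\
x_\parallel&=\tfrac{d-1}4\left[3\tilde\Gamma_1+5\tilde\Gamma_2+2\tilde\Gamma_3+4\tilde\Gamma_4+2\tilde\Gamma_5\right]=(\tfrac{765}8,-\tfrac{4453}{48}).
\end{aligned}
$$
With $\alpha=3-4e$ we obtain $\Sigma_3=e^{-2}(\frac{85}3,\frac{1405}{216})\,G(1,2e)$.

Each bubble counterterm enters only through its fully symmetric part, which is $17/(6e)$ times the vertex. The other counterterm graphs are massless tadpoles and vanish. So $R'\Sigma_3=\Sigma_3-17\Sigma_2/(3e)$, and
$$
Z_\phi=1-\frac{5g^2}{12e}-g^3\left(\frac{85}{72e^2}-\frac{167}{1296e}\right).
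\tag{5}
$$

## 4. Critical exponents

Equations (2), (3) and (5) give
$$
\begin{aligned}
\beta&=-\varepsilon g+\tfrac{17}2g^2-\tfrac{1081}{36}g^3+\left(\tfrac{1053035}{5184}+\tfrac{587}4\zeta_3\right)g^4,\\
\eta&=\tfrac53g^2-\tfrac{167}{216}g^3,\\
y_s&=2-\tfrac92g+\tfrac{53}6g^2-\tfrac{142295}{1728}g^3,\\
y_t&=2-\tfrac76g+\tfrac{71}{54}g^2-\tfrac{262907}{15552}g^3 .
\end{aligned}
\tag{6}
$$
The fixed point is
$$
g_*=\tfrac2{17}\varepsilon+\tfrac{2162}{44217}\varepsilon^2+\left(\tfrac{265127}{108\cdot17^5}-\tfrac{2348}{17^4}\zeta_3\right)\varepsilon^3 .
$$
With $\omega=\beta'(g_*)$ we obtain the main result, up to terms $O(\varepsilon^4)$:
$$
\eta=\frac{20}{867}\varepsilon^2+\frac{4489}{3\cdot17^4}\varepsilon^3,
\tag{7}
$$
$$
\frac1\nu=2-\frac9{17}\varepsilon-\frac{1441}{14739}\varepsilon^2+\left(\frac{10566\,\zeta_3}{17^4}-\frac{685667}{12\cdot17^5}\right)\varepsilon^3,
\tag{8}
$$
$$
\omega=\varepsilon-\frac{1081}{2601}\varepsilon^2+\left(\frac{2348\,\zeta_3}{17^3}+\frac{8553107}{324\cdot17^4}\right)\varepsilon^3,
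\tag{9}
$$
$$
y_t=2-\frac7{51}\varepsilon-\frac{5153}{132651}\varepsilon^2+\left(\frac{8218\,\zeta_3}{3\cdot17^4}-\frac{736949}{36\cdot17^5}\right)\varepsilon^3 .
\tag{10}
$$
The four new coefficients are $0.017916$, $0.111826$, $0.890552$ and $0.025008$.

The calculation passes the following checks.

1. All double and triple poles in (3) and (5) equal the values that the renormalization group predicts from lower orders.
2. Equations (7) and (8) reproduce the published results $\eta=20\varepsilon^2/867$ and $2\nu=1+9\varepsilon/34+7013\varepsilon^2/58956$ [1,2].
3. With $P$ replaced by $\delta$, the same subtraction formulas give $\beta=-\varepsilon g+12g^2-78g^3+(873+504\zeta_3)g^4$, $\eta=3g^2-9g^3$ and $y_s=2-6g+21g^2-\frac{603}2g^3$. These yield the known three-loop $O(N)$ exponents [9] at $N=4-\varepsilon$.
4. With $P$ replaced by $Q$, the model becomes the four-derivative theory of [13,14]. The same steps give $g_*=2\varepsilon/5+\dots$ and $\eta=5g^3/8$. This is the three-loop result $\eta=\varepsilon^3/25$ of [13].

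To estimate the exponents at $d=3$ we expand their differences from the Heisenberg values, as has been done for the cubic fixed point [15]. The natural reference is the $O(N=d)$ model, which is (1) without the constraint. Its series [9,16] give
$$
\begin{aligned}
\Delta\eta&=0.00223\varepsilon^2+0.00055\varepsilon^3, &
\Delta y_s&=-0.02941\varepsilon+0.02723\varepsilon^2-0.00618\varepsilon^3,\\
\Delta\omega&=0.12606\varepsilon^2-0.23426\varepsilon^3, &
\Delta y_t&=0.02941\varepsilon+0.01671\varepsilon^2-0.01549\varepsilon^3 .
\end{aligned}
$$
We evaluate the $[2/1]$ Padé approximant of each difference at $\varepsilon=1$ and add it to the Heisenberg value. We then repeat the procedure with the $O(3)$ series as reference.

**Table 2.** Exponents in three dimensions.

| | $\eta$ | $\nu$ | $\omega$ | $y_t$ |
|---|---|---|---|---|
| Heisenberg [17,18] | 0.03784(5) | 0.71164(10) | 0.759(2) | 1.7905(3) |
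| This work, reference $N=d$ | 0.041 | 0.715 | 0.803 | 1.829 |
| This work, reference $N=3$ | 0.040 | 0.722 | 0.803 | 1.838 |
| LPA′ [6] | 0.037(1) | 0.7378 | 0.786(2) | – |
| Three loops at $d=3$ [4] | 0.033(8) | 0.700(7) | 0.843(19) | – |
| Monte Carlo, two fits [7] | $\lesssim0.2$ | 0.702(12), 0.735(23) | – | – |

Unlike (7)–(10), our entries in Table 2 are extrapolations of short series. The spread between the two rows is not an error bound, particularly for the strongly alternating series of $\omega$.

The Heisenberg values of $\nu$ quoted in [6] and [4] are off by $+0.020$ and $-0.012$. Both errors exceed the dipolar shift of $0.004$ to $0.010$ found here, which suggests that the disagreement between those works is mostly method error. For $\omega$, the new term reduces the shift from $0.13$ to about $0.04$, close to the LPA′ shift of $0.036$.

## 5. Conclusions and outlook

We have extended the $\varepsilon$-expansion of the dipolar universality class from second to third order, for $\eta$, $\nu$, $\omega$ and $y_t$. The coefficients are exact, and higher orders of the derivative expansion can be tested against them near four dimensions.

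The extrapolations confirm that $\eta$ and $\nu$ barely distinguish the dipolar and Heisenberg classes. The anisotropy eigenvalue $y_t$ separates them better, and it could be measured in the lattice model of [7]. We have not treated cubic anisotropy, whose effect on this fixed point is discussed there.

## Appendix A. Fourier rule and the bubble

Let $\bar\alpha=d/2-\alpha$ and $k=1/[4\alpha(\alpha+1)]$. The Fourier transform of $|x|^{-2\alpha}$ times a tensor is the scalar transform times the tensor modified by
$$
\mathcal F_\alpha:\quad Q\to\frac{\delta-2\bar\alpha Q}{2\alpha},\qquad
Q\otimes Q\to k\left[\{\delta\delta\}-2\bar\alpha\{\delta Q\}+4\bar\alpha(\bar\alpha+1)Q\otimes Q\right].
\tag{A.1}
$$
The braces denote sums over the three and six distinct index assignments. The rule follows by differentiating the scalar transform, and it holds in both directions.

In particular, the position-space propagator is $\Delta(x)D$, where $\Delta$ is the scalar propagator and
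$$D=\tfrac12(\delta+hQ),\qquad h=d-2 .$$

We write $G(\alpha,\alpha')=\int_qq^{-2\alpha}|p-q|^{-2\alpha'}$ at $p=1$. Up to factors $1+O(e^3)$,
$$
G(1,1)=\tfrac{1-e}{e(1-2e)},\qquad G(1,1+e)=\tfrac{1-e}{2e(1-3e)},\qquad G(2,e)=-\tfrac{(1-e)(1-2e)}{2e(1-3e)},
$$
$$
G(1,e)=-\tfrac{1-e}{2(2-3e)(1-3e)},\qquad G(1,2e)=-\tfrac{1-e}{3(1-2e)(1-4e)} .
$$

Let $[\gamma_1,\dots,\gamma_5]$ denote the operator
$$
X\mapsto\gamma_1X+\gamma_2(QX+XQ)+\gamma_3\delta\operatorname{tr}X+\gamma_4(\delta\operatorname{tr}QX+Q\operatorname{tr}X)+\gamma_5Q\operatorname{tr}QX ,
$$
and put $\{s,r\}=[s,0,r,0,0]$. The rule (A.1) sends this operator to
$$
\left[\gamma_1+\tfrac{\gamma_2}\alpha+2k\gamma_5,\ -\bar\alpha(\tfrac{\gamma_2}\alpha+4k\gamma_5),\ \gamma_3+\tfrac{\gamma_4}\alpha+k\gamma_5,\ -\bar\alpha(\tfrac{\gamma_4}\alpha+2k\gamma_5),\ 4\bar\alpha(\bar\alpha+1)k\gamma_5\right].
\tag{A.2}
$$

The bubble is $X\mapsto DXD$, which is $\frac14[1,h,0,0,h^2]$. Applying $\mathcal F_h$ gives $G(1,1)p^{-2e}\mathcal B$, with
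$$
\mathcal B=\frac{[\,14-10e,\ -10e+8e^2,\ 1-e,\ -2e(1-e),\ 4e(1-e^2)\,]}{8(3-2e)} .
\tag{A.3}
$$
Including its two vertices, the bubble is $\mathcal C=G(1,1)p^{-2e}\Lambda\mathcal B\Lambda=e^{-1}p^{-2e}\gamma$, where
$$
\gamma=\left[(\tfrac73,\tfrac{20}9,\tfrac{121}{27}),\ (0,-\tfrac53,-\tfrac{13}9),\ (\tfrac{37}6,\tfrac{29}{18},\tfrac{236}{27}),\ (0,-\tfrac73,-\tfrac{11}9),\ (0,\tfrac23,\tfrac{10}9)\right].
\tag{A.4}
$$
Its pole part is $C_1=\{\frac73,\frac{37}6\}/e$.

Two subgraphs that share a vertex compose as $X*X'=X\Lambda^{-1}X'$, with $\Lambda^{-1}=\{\frac12,-\frac1{2(d+2)}\}$. Put
$$\chi=\gamma_1-2\gamma_3+\gamma_4,\qquad \theta=2\gamma_2+\gamma_5,\qquad \lambda=\theta-2\gamma_4,\qquad \kappa=\frac1{2(d+2)}.$$
Then $\Gamma=\gamma*\gamma$ has components
$$
\begin{aligned}
&\Gamma_1=\tfrac12\gamma_1^2,\qquad \Gamma_2=\gamma_1\gamma_2+\tfrac12\gamma_2^2,\qquad \Gamma_3=\gamma_3^2+\tfrac12\gamma_4^2-\kappa\chi^2,\\
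&\Gamma_4=\gamma_4\left(\gamma_3+\tfrac{\gamma_1+\theta}2\right)-\kappa\chi\lambda,\qquad
\Gamma_5=\gamma_1\gamma_5+\gamma_4^2+\tfrac12\theta^2-\gamma_2^2-\kappa\lambda^2 .
\end{aligned}
\tag{A.5}
$$

## Appendix B. Graphs built from bubbles

**The last loop.** A line carrying the source equals $PMP/q^4$. We regulate it in the infrared by $q>1$, which does not affect $KR'$. The rest of the graph has a transverse part
$$(\sigma_1+\sigma_2c^2)P+\sigma_3\,Pn\otimes Pn,\qquad c=n\cdot\hat q .$$
For an operator $\gamma$ taken between $n\odot u$ and $n\odot u'$, one finds $\sigma(\gamma)=\left(\frac{\gamma_1}2,\frac{\gamma_2}2,\frac{\gamma_1}2+\gamma_3\right)$. The angular average of the closed graph is $w\cdot\sigma$, where, with $d_2=d(d+2)$,
$$
w^v=\tfrac{d-1}{d_2}\big((d+2)^2,\ d+4,\ 3d+4\big),\qquad
w^s=\tfrac{d-1}d\,(d,\ 1,\ 1),\qquad
w^t=\tfrac1{d_2}\,(0,\ -2,\ d^2-2).
$$
The triples in these two formulas are vector components, not series. Below, a subscript $0$ denotes the value at $e=0$.

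**Graphs 1, 2b and 3c.** These are, respectively,
$$
K\frac{w_1+2w_3}e,\qquad
K\frac{w\cdot\left(\frac12\sigma(\gamma)-\sigma(\gamma_0)\right)}{e^2},\qquad
K\left[(w_1+2w_3)\frac{\frac13\Sigma_2-K\Sigma_2}e\right].
$$
As a four-leg tensor, $KR'$ of graph 2b is $E=\{S,R\}$. Here $S$ is twice the $t$ entry of Table 1 and $S+R$ is the $v$ entry:
$$S=e^{-2}(-\tfrac{77}{18},\tfrac{161}{54}),\qquad R=e^{-2}(-\tfrac{409}{72},\tfrac{2015}{432}).$$

**Graphs 2a, 3a and 3b.** Let $C_M$ be the pole part of the bubble attached to the source. It equals $C_1(nn)$, $9\delta/(2e)$ or $7M/(6e)$ in the three cases. Products of fully subtracted subgraphs are finite, so only products of pole parts remain:
$$
\text{2a}=-K[C_1*C_M],\qquad \text{3b}=-K[E*C_M],
$$
$$
\text{3a}=K\big[K(C_1*C_1)*C_M+C_1*K(C_1*C_M)-C_1*C_1*C_M\big].
$$
They are evaluated with $\{s,r\}*\{s',r'\}=\{\frac12ss',\ rr'-\kappa(s-2r)(s'-2r')\}$ and then contracted with $nn$.

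**Graphs 3d and 3g.** Each contains two subtracted bubbles $(\gamma p^{-2e}-\gamma_0)/e$ with the same momentum. Integrating over $p>1$ gives $1/(3e^3)$ and replaces each product of parameters by
$$
xy\ \to\ x_0y_0-\tfrac12(x_0\,\delta y+y_0\,\delta x)+\delta x\,\delta y,\qquad \delta x=x-x_0 .
\tag{B.1}
$$
Explicit factors of $d$ are left unchanged.

For 3g we apply (B.1), with $\sigma=\sigma(\gamma)$, to
$$
(d-1)\left[\sigma_1^2+\frac{2\sigma_1(\sigma_2+\sigma_3)}d+\frac{3\sigma_2^2+2\sigma_2\sigma_3+(d+1)\sigma_3^2}{d_2}\right].
$$

In 3d the subtracted chain is $(\mathcal C-C_1)*(\mathcal C-C_1)-(1-K)(C_1*C_1)$. The last term contributes $+\{0,\frac{25}{27}\}+O(e)$. Using (A.5) and (B.1), the graph is $K[w\cdot\sigma/(3e^3)]$ with
$$
\sigma_1=(\tfrac{49}{36},-\tfrac{35}{27},-\tfrac{149}{108}),\quad
\sigma_2=(0,\tfrac{35}{36},-\tfrac{17}{54}),\quad
\sigma_3=(\tfrac{559}{18},-\tfrac{1213}{108},-\tfrac{979}{27}).
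$$

**Graph 3e.** The bubble and the single line in series with it form $Y=\mathcal C(n\odot Pu)/p^2$. Expand its tensor part in the basis
$$
n\odot u,\quad n\odot Qu,\quad Qn\odot u,\quad \delta\,(n\cdot u),\quad \delta\,(n\cdot Qu),\quad Q\,(n\cdot u),\quad Q\,(n\cdot Qu).
$$
The coefficients are $\gamma_1,\,-\gamma_1,\,\gamma_2,\,\gamma_3,\,-\gamma_3,\,\gamma_4,\,-\gamma_2-\gamma_4$. After $\mathcal F_{1+e}$ they become
$$
\begin{aligned}
&x_1=(\tfrac76,\tfrac{22}9,\tfrac{79}{54}),\quad x_2=(\tfrac73,-\tfrac{61}9,\tfrac{283}{27}),\quad x_3=(0,-\tfrac13,\tfrac{19}9),\quad x_4=(\tfrac{37}{12},\tfrac{29}9,\tfrac{241}{108}),\\
&x_5=(\tfrac{37}6,-\tfrac{161}9,\tfrac{1363}{54}),\quad x_6=(0,\tfrac43,-\tfrac{53}{18}),\quad x_7=(0,4,-\tfrac{46}3).
\end{aligned}
$$
With $C_1$ in place of $\mathcal C$, the nonzero coefficients are $x_1=\frac76$, $x_2=\frac76h$, $x_4=\frac{37}{12}$ and $x_5=\frac{37}{12}h$.

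Summing $u$ over an orthonormal basis, the symmetric part of $2\sum_u\Lambda(n\odot u)DY$ is
$$\pi_1\delta+\pi_2Q+\pi_3nn+\pi_4\,n\odot Qn+(n\cdot\hat x)^2(\pi_5\delta+\pi_6Q),$$
where
$$
\begin{aligned}
\pi_1&=x_4+\tfrac12x_1,\qquad \pi_2=hx_4+(1+h)x_6+\tfrac12x_2,\qquad \pi_3=(3+h)x_1+\tfrac{1+h}2x_2+2x_4,\\
\pi_4&=2h(x_1+x_4)+(2+\tfrac32h)x_2+(3+2h)x_3+(2+h)x_5+(1+h)(2x_6+x_7),\\
\pi_5&=x_5+\tfrac h2x_1+\tfrac{1+h}2x_3,\qquad \pi_6=h(x_2+x_3+2x_5)+2(1+h)x_7 .
\end{aligned}
$$
Transforming back gives
$$
2\sigma_1=\pi_1+\tfrac{\pi_2+\pi_5}{2\alpha}+k\pi_6,\qquad
2\sigma_2=-\bar\alpha\left(\tfrac{\pi_5}\alpha+2k\pi_6\right),\qquad
2\sigma_3=\pi_3+\tfrac{\pi_4}{2\alpha}+2k\pi_6 .
$$
For the graph, $\alpha=2-3e$ and the scalar factor is $G(1,1+e)/e$. For the bubble subtraction, $\alpha=2-2e$ and the factor is $G(1,1)/e$. Including these factors, the two results are $\rho/(4e^2)$ and $\rho'/(2e^2)$, with components
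$$
\begin{aligned}
\rho&:\ (\tfrac{77}9,\tfrac{601}{27},\tfrac{5855}{81}),\quad(0,-\tfrac{110}9,-\tfrac{415}{27}),\quad(\tfrac{563}{18},\tfrac{6431}{108},\tfrac{155171}{648}),\\
\rho'&:\ (\tfrac{77}9,\tfrac{220}{27},\tfrac{1331}{81}),\quad(0,-\tfrac{55}9,-\tfrac{143}{27}),\quad(\tfrac{563}{18},\tfrac{943}{54},\tfrac{4093}{81}).
\end{aligned}
$$
The pole part of $\rho/(4e^2)-\rho'/(2e^2)$ equals $\sigma(E)$. This rederives $E$ with a different momentum routing. Finally,
$$
\text{3e}=K\left[e^{-3}\,w\cdot\left(\tfrac1{12}\rho-\tfrac14\rho'-e^2\sigma(E)\right)\right].
$$

**Graph 3f.** Two vertices separated by $x$ are joined by four lines. Two of the lines carry $M$ and $M'=\Lambda(nn)$. Choose the unit of length so that $\int_{|x|<1}\Delta^2|x|^{2je}=1/[(j+1)e]$. The values of $G(1,1)$ and $G(2,e)$ then show that a regulated source line equals
$$\frac{\mathcal AM-(1-e)|x|^{2e}\mathcal HM}{e}+O(x^2),$$
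where
$$
\mathcal A=\frac{\{d^2-2,\,1\}}{d_2},\qquad
\mathcal H=\mathcal F_2[1,-1,0,0,1]=\left[\tfrac7{12},-\tfrac e3,\tfrac1{24},\tfrac e{12},-\tfrac{e(1-e)}6\right].
$$
The two vertices with the plain lines, and the bubble pole part, define the bilinear forms
$$
\begin{aligned}
W(X,X')&=\operatorname{tr}D^2\operatorname{tr}XX'+2\operatorname{tr}DX\operatorname{tr}DX'+4\operatorname{tr}D^2XX'+2\operatorname{tr}DXDX',\\
W_C(X,X')&=\tfrac{22}3\operatorname{tr}XX'+\tfrac76\operatorname{tr}X\operatorname{tr}X' .
\end{aligned}
$$
Regard these as operators, and let a bar denote the average over $\hat x$. Then
$$
\text{3f}=K\left[e^{-3}\,M\cdot\Omega M'-e^{-1}\left(\mathcal AM'\cdot E_M+\mathcal AM\cdot E_{M'}\right)\right],
$$
$$
\Omega=\mathcal A^2(\overline W-W_C)-(1-e)\,\mathcal A\,\overline{W\mathcal H}+\tfrac13(1-e)^2\,\overline{\mathcal HW\mathcal H}.
$$
Here $E_M$ is $KR'$ of graph 2b with source $M$, viewed as a matrix, and the dot is the trace product. The averages are fixed by their eigenvalue on $\delta$ and their trace over traceless matrices:

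| | Eigenvalue on $\delta$ | Trace over traceless matrices |
|---|---|---|
| $\overline W$ | $(12,-\frac{41}4,\frac98)$ | $(66,-\frac{485}4,\frac{619}8)$ |
| $\overline{W\mathcal H}$ | $(9,-\frac{87}8,\frac{55}{16})$ | $(\frac{77}2,-\frac{2191}{24},\frac{1297}{16})$ |
| $\overline{\mathcal HW\mathcal H}$ | $(\frac{27}4,-\frac{675}{64},\frac{747}{128})$ | $(\frac{539}{24},-\frac{37583}{576},\frac{92093}{1152})$ |

The traceless subspace has dimension $(d-1)(d+2)/2$. Hence $\Omega$ has eigenvalue $(-\frac92,\frac{57}{16},\frac{11}{16})$ on $\delta$ and $(-\frac{539}{324},\frac{5257}{3888},\frac{13607}{23328})$ on traceless matrices.

## Appendix C. The tetrahedron

Graph 3h has no subdivergences, so its residue can be computed in $d=4$. Denote the edges, and also their squared lengths, by
$$a=12,\quad b=13,\quad c=14,\quad A=34,\quad B=24,\quad C=23 .$$
For a scale-invariant function $f$ define
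$$
\langle f\rangle=\int\frac{d^4x_1\,d^4x_2}{\pi^4}\,\frac f{abcBC}\bigg|_{A=1},\qquad z=\langle1\rangle=6\zeta_3 .
$$
The graph equals $\langle\mathcal N\rangle/(3e)$, where $\mathcal N$ is its tensor numerator.

The average is invariant under permutations of the vertices and under inversion about a vertex. In momentum space it has the same form, with each edge replaced by the opposite one [12]. Let $\mathcal R=\delta-2Q$ be the reflection along an edge. By (A.1), the Fourier transform replaces $\mathcal R$ by $1-\mathcal R$. Twice the numerator of a propagator is therefore $2-\mathcal R$ in position space and $1+\mathcal R$ in momentum space.

### C.1. Traces

Let $(ab\dots)$ be the trace of a product of reflections. The edges span three dimensions, so such a product acts by quaternion conjugation. The trace is $4S^2$ for an even word and $2-4S^2$ for an odd word. Here $S$ is the scalar or pseudoscalar part of the Clifford product of the unit vectors.

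Let $V$ be $144$ times the squared volume of the tetrahedron:
$$
\begin{aligned}
V={}&aA(b+B+c+C-a-A)+bB(a+A+c+C-b-B)\\
&+cC(a+A+b+B-c-C)-abC-aBc-Abc-ABC .
\end{aligned}
$$
A one-letter word equals $2$. A three-letter word equals $2$ for a triangle, and otherwise $2$ minus $V$ divided by the product of its three letters. We also need
$$
t_1=(ab)=\frac{(a+b-C)^2}{ab},\qquad t_2=(aA)=\frac{(b+B-c-C)^2}{aA},
$$
$$
t_3=(bCBc)=\frac{(bB+cC-aA)^2}{bBcC},\qquad t_4=(aBAC)=\frac{(aB-aC-bB+cC)^2}{aABC}.
$$

Up to permutations there are six five-letter words. Each equals $2-Vq/(abcBC)$, with $q$ as follows.

| Word | $q$ |
|---|---|
| $(abCBc)$, $(abCcB)$ | $a^2$ |
| $(abcBC)$, $(abBcC)$ | $(b-C)^2$ |
| $(abcCB)$ | $(b+B-A)^2$ |
| $(abBCc)$ | $(B+C-a-A)^2$ |

Two six-letter words occur. The first is
$$
t_5=(aABCbc)=\frac{\left[A(bc+BC-bB)+aA(A-c-C)+cC(c+C-b-B-A)\right]^2}{aAbBcC}.
$$
The second, $(aBACbc)$, is the same expression with $a\leftrightarrow b$ and $A\leftrightarrow B$.

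### C.2. Averages

Put $J[q]=\langle Vq/(abcBC)\rangle$. The factor $V$ shifts the integration to six dimensions:
$$
J[q]=6\int\frac{d^6x_1\,d^6x_2}{\pi^6}\,\frac q{(abcBC)^2}\bigg|_{A=1}.
$$
For $q=a^2$ this is a product of two bubbles, each equal to $1$. Thus $J[a^2]=6$, and inversion about vertex 1 gives $J[bc]=6$.

For the other integrals, put one vertex at the origin and expand the three edges opposite to it in the Gegenbauer polynomials $C^{(2)}_{m-2}(\cos\vartheta)$, $m\ge2$. Let $\xi$ be the absolute difference of the logarithmic radii at the ends of an edge.

- The coefficient of $(2\cosh\xi-2\cos\vartheta)^{-2}$ is $\exp(-m\xi)$.
- The coefficient of $(2\cosh\xi-2\cos\vartheta)^{-1}$ is $f_{m-1}/(m-1)-f_{m+1}/(m+1)$, with $f_j=\exp(-j\xi)$.
- With an extra numerator $4\cos^2\vartheta$, replace $f_j$ by $f_{j+2}+2f_j+\operatorname{sgn}(j-2)f_{|j-2|}$.

The angular integration gives $4\sum_m(m^2-1)/m$ times an integral over two logarithmic radii.

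For $q=(b-C)^2$ and $q=ab$ take vertex 3 as origin. The radial factors, which sit on edge $a$, are $4\sinh^2\xi$ and $\cosh\xi$. The radial integral with decay rates $j,m,m$ equals $2(j+2m)/[m(j+m)^2]$. Hence
$$
J[(b-C)^2]=4\sum_{m\ge2}\left[\frac3{m^3}+\frac2{m(m^2-1)}\right]=2z-10,
$$
$$
J[ab]=\sum_{m\ge2}\frac6{m^3}+4\sum_{m\ge1}\left[\frac1{m^2}-\frac1{(m+1)^2}\right]=z-2 .
$$

For $q=(b+c-A)^2$ take vertex 1 as origin. Edge $A$ then carries the numerator $4\cos^2\vartheta$, and the radial factor is $r_3r_4/r_2^2$. A term $f_j$ on that edge contributes
$$4\left[\frac{m+1}{j+m-1}-\frac{m-1}{j+m+1}\right].$$
The terms weighted by $1/(m-1)$ sum to $7+8\zeta_2$, and those weighted by $1/(m+1)$ sum to $8\zeta_2-2$. Therefore $J[(b+c-A)^2]=9$.

A convergent $J[q]$ depends only on the symmetrization of the cubic $Aq$ over the vertices. This gives
$$
\begin{aligned}
J[(a+b-C)^2]&=2z-4, & J[(b+B-A)^2]&=2z-7,\\
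J[(B+C-a-A)^2]&=35-4z, & J[(a+A-c-C)^2]&=19-2z .
\end{aligned}
$$
All five-letter words and all products of a two-letter and a three-letter word are now reduced to $\langle t_1\rangle$ and $\langle t_2\rangle$.

The Fourier symmetry, applied to three-letter words, gives
$$J[bc]=6z-3\langle t_1\rangle,\qquad 2J[ab]=6z-2\langle t_1\rangle-\langle t_2\rangle .$$
Inversions map $t_3$ to $t_1$, $t_4$ to $t_2$, and $(bc)(aBAC)$ to $t_2t_3$. So
$$\langle t_1\rangle=\langle t_3\rangle=2z-2,\qquad \langle t_2\rangle=\langle t_4\rangle=8 .$$

For the six-letter terms, multiply by $aAbBcC$ and identify monomials related by a permutation of vertices. The table lists the resulting coefficients. The columns $j_q$ refer to the integrands of $J[q]$.

| Monomial | $t_1$ | $t_2$ | $t_3$ | $t_4$ | $j_{a^2}$ | $j_{bc}$ | $j_{ab}$ | $t_5$ | $t_2t_3$ |
|---|---|---|---|---|---|---|---|---|---|
| $a^4A^2$ | 0 | 0 | 0 | 0 | −1 | 0 | 0 | 3 | 4 |
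| $a^3A^3$ | 0 | 0 | 1 | 0 | −1 | 0 | 0 | 2 | 4 |
| $a^3A^2b$ | 0 | 0 | 0 | 2 | 4 | 0 | −2 | −16 | −16 |
| $a^3AbB$ | 0 | 4 | 0 | 0 | 2 | 0 | −1 | −8 | 0 |
| $a^2A^2b^2$ | 0 | 0 | 0 | 0 | 0 | 0 | 1 | 6 | 8 |
| $a^2A^2bB$ | 0 | 4 | −2 | 0 | 2 | 0 | 0 | 0 | 8 |
| $a^2Ab^2B$ | 0 | −8 | 0 | −2 | −4 | 0 | 2 | 8 | −16 |
| $a^3AbC$ | 1 | 0 | 0 | 0 | −2 | −3 | 0 | 8 | 0 |
| $a^2A^2bc$ | 0 | 0 | 0 | −4 | −2 | −3 | 2 | 8 | −8 |
| $a^2Ab^2C$ | 0 | 0 | 0 | 2 | 0 | 6 | −2 | −16 | 0 |
| $a^2AbBc$ | −2 | 0 | 0 | 4 | 4 | 6 | 0 | 0 | 32 |
| $a^2b^2C^2$ | 0 | 0 | 0 | 0 | 0 | −1 | 0 | 2 | 0 |
| $a^2bBcC$ | 0 | 0 | 0 | −2 | 0 | −3 | 1 | 4 | −8 |
| $aAbBcC$ | 2 | 0 | 2 | 0 | 0 | 0 | 1 | 0 | −8 |

The second six-letter word has the same column as $t_5$. Comparing columns,
$$
\begin{aligned}
\langle t_5\rangle&=4z+\langle t_2-4t_1-t_3+4t_4\rangle-3J[a^2]-2J[bc]+6J[ab]=8,\\
\langle t_2t_3\rangle&=\langle4t_2-8t_1+8t_4\rangle-4J[a^2]+8J[ab]=72-8z .
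\end{aligned}
$$
Expanding one factor in $V^2$ gives
$$\langle(aBA)(Cbc)\rangle=4z+8J[ab]-6J[a^2]-4J[bc]=12z-76 .$$

### C.3. Assembly

At each vertex the external leg is tied to one of three edges, which gives 81 terms. Each term has two open strands $X,Y$ and possibly a closed loop. There are six patterns:

| Strands | Loop | Multiplicity |
|---|---|---|
| $a;\ A$ | $bCBc$ | 3 |
| $a;\ bc$ | $ABC$ | 12 |
| $a;\ bcACB$ | – | 12 |
| $a;\ ABCbc$ | – | 24 |
| $bc;\ aBAC$ | – | 24 |
| $aBA;\ Cbc$ | – | 6 |

Averaging over $n$ replaces the two strands by $(\operatorname{tr}X\operatorname{tr}Y+\operatorname{tr}XY+\operatorname{tr}XY^T)/24$. Thus $24\cdot2^6\mathcal N$ is a sum of ten trace structures in which each letter stands for $2-\mathcal R$.

For a structure with $\ell$ letters, let $m_k$ be the average of all terms with $k$ reflections. Let $\bar m_k$ be the same with every edge replaced by its opposite. The Fourier symmetry gives two expressions for the value of the structure:
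$$
\sum_k(-1)^k2^{\ell-k}m_k=\sum_k\bar m_k .
$$
Combining them eliminates the terms with four reflections.

Six structures contain no one-letter trace. They are self-dual, so their value is $-20m_0+12m_1-4m_2+4m_3+2m_5+m_6$. For a single trace $m_0=4z$ and $m_1=12z$. For a product of two traces $m_0=16z$ and $m_1=48z$.

| Structure | Multiplicity | $m_2$ | $m_3$ | $m_5$ | $m_6$ | Value |
|---|---|---|---|---|---|---|
| tr $aBACbc$ | 60 | $24z$ | $28z$ | $6z+9$ | $8$ | $92z+26$ |
| tr $aABCbc$ | 72 | $24z$ | $28z$ | $10z-20$ | $8$ | $100z-32$ |
| tr $aA$ tr $bCBc$ | 6 | $64z+64$ | $48z+128$ | $16z-20$ | $72-8z$ | $216z+288$ |
| tr $abc$ tr $ABC$ | 24 | $84z-48$ | $88z-96$ | $24z-51$ | $4z-12$ | $324z-306$ |
| tr $bc$ tr $aBAC$ | 24 | $80z-16$ | $80z-32$ | $12z+15$ | $72-8z$ | $272z+38$ |
| tr $aBA$ tr $Cbc$ | 6 | $68z+32$ | $56z+64$ | $12z-6$ | $12z-76$ | $244z+40$ |

In the other four structures each one-letter trace gives a factor $6$. When five letters remain, the value is
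$$-30m_0+18m_1-6m_2+4m_3+2\bar m_3+2(\bar m_4-m_4)+m_5+2\bar m_5 .$$

- For tr $bc$ tr $ABC$ (multiplicity 12), $m_0=16z$, $m_1=40z$, $m_2=56z-32$, $m_3=44z-36$, $\bar m_3=44z-60$, $\bar m_4-m_4=-24$, $m_5=4z-4$ and $\bar m_5=4z-13$. The value is $180z-150$.
- For tr $bcACB$ and tr $ABCbc$ (multiplicities 12 and 24), $m_0=4z$, $m_1=10z$, $m_2=16z$, $m_3=\bar m_3=14z$, $\bar m_4=m_4$ and $m_5=2z-6$. They have $\bar m_5=7$ and $\bar m_5=10$, so their values are $50z+8$ and $50z+14$.
- For tr $bCBc$ (multiplicity 3, with two one-letter traces), the momentum-space sum is $4z+8z+(8z+8)+(4z+8)+(2z-2)=26z+14$.

The ten contributions add up to $56352z-11904$. Therefore
$$
\langle\mathcal N\rangle=\frac{587z-124}{16},\qquad \text{3h}=\frac1e\left(\frac{587}8\zeta_3-\frac{31}{12}\right),
$$
which completes Table 1.
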